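\documentclass[aps,pre,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\AUC}{\mathrm{AUC}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{Spatial precursors in a stochastic sandpile: exact bounds on the predictability of extremes beyond density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the two-dimensional Manna sandpile with side $L\le128$ show that states with equally many grains differ in their readiness for an extreme avalanche. They leave open whether this effect survives in large systems and whether one variable derived from the dynamics can replace density and its spatial corrections. We treat both questions analytically. The Abelian property gives an exact lower bound, valid at every size, on the part of the readiness that density misses. Under stated finite-size scaling assumptions, it implies that the attainable AUC at a fixed number of grains stays bounded away from $1/2$ as $L\to\infty$, for all but an arbitrarily small fraction of extreme thresholds. The gain over density persists as well. Without any scaling assumption, we then prove that the load weighted by the random-walk exit time is the best of all predictors when the AUC is accumulated over thresholds and lead times. In this measure it strictly outperforms every combination of density with the two lowest symmetric cosine modes, which appear as the leading terms of its expansion.
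\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\noindent A slowly driven sandpile releases its load in avalanches of all sizes up to a cutoff set by the system~\cite{BTW1987,Pruessner2012}. The largest of them can be forecast to some degree in simulations, but this does not settle what happens in large systems. The predictability found in the avalanche record of the Bak--Tang--Wiesenfeld model is a finite-size effect~\cite{Garber2009}, and in the directed sandpile the skill of density vanishes in the thermodynamic limit~\cite{Shah2025}. Any precursor seen on small lattices may share this fate.

We consider the Abelian variant~\cite{Dhar1999} of the Manna model~\cite{Manna1991}, for which density is a strong precursor of extremes~\cite{Shapoval2022}. Orzechowski, Sienkiewicz and Fronczak~\cite{OSF2026} recently showed numerically, at $L=32$, 64 and 128, that it is an incomplete one. Among states with the same number of grains, those that precede an extreme have a more heavily loaded center. They measured this contrast by the energy $R_2$ of two cosine modes and suggested a link to the Green's function of the dissipative lattice. They left open the large-$L$ limit, the existence of a single dynamical variable behind the signal, and the outcome for a periodic lattice with bulk dissipation. Exact results exist for related quantities, including the mean avalanche size~\cite{Dhar1990,Shilo2003} and the sampling of the stationary state~\cite{Campailla2026}. We know of none on the predictive information that remains in this model at fixed density.

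Our approach to large systems is to exchange the order of two additions. Grains dropped near the boundary raise the density as much as any others, yet they cause few topplings. By the Abelian property they can then have little effect on the avalanche that follows. We turn this observation into an exact inequality and evaluate it under finite-size scaling. We next weight each grain by the time a random walk needs to leave the lattice and show that the resulting variable solves a prediction problem exactly. This yields the observed center--boundary contrast and a sharp answer for the periodic lattice. No simulations are used.

\section{Methods}\label{sec:methods}

\subsection{Model and prediction task}\label{sec:model}

\noindent The sites are $x=(x_1,x_2)\in\{0,\dots,L-1\}^2$ with $L\ge3$. A stable microstate $h$ has $h(x)\in\{0,1\}$, grain number $k=\sum_xh(x)$ and density $q=k/L^2$. In one step a grain is dropped on a uniformly chosen site. Any site with two or more grains then topples, sending two grains in independent, uniformly chosen lattice directions, until the state is stable again. Grains sent off the lattice are lost. The avalanche size $s$ is the number of topplings, and the outflow $n$ is the number of lost grains. Each grain follows a random walk that stops no later than its exit, so all moments of $s$ are finite.

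For an integer threshold $S$ we define the \emph{readiness} of a microstate and its averages,
\begin{equation}
p_S(h)=\Pr(s>S\mid h),\qquad m_S(k)=\Pr(s>S\mid k),\qquad P_S=\Pr(s>S).
\end{equation}
Extremes correspond to $S\simeq s^*L^D$, with $D\approx2.75$ and $s^*$ fixed. References~\cite{Shapoval2022,OSF2026} use $s^*=0.353$. Brackets denote stationary averages, $\av{X;G}$ is the average of $X$ times the indicator of $G$, and $\av{\cdot}_x$ refers to a drop at a prescribed site $x$.

\noindent\textbf{Abelian property}: Give each site an infinite list of independent toppling instructions in advance. For fixed lists, the final state and the total number of topplings do not depend on the order of the additions and topplings~\cite{Dhar1999,Rolla2012}. Unused instructions are independent of the past, so every fixed order of additions produces the usual Markov dynamics.

\noindent\textbf{Stationary state}: One step can fill any empty site. It can also empty any occupied site without changing the others, because the two grains may travel together to the edge. The empty state can recur after two steps, and also after three if a pair splits at the edge. The chain therefore converges to a unique distribution $\pi$, which is positive on all microstates. The transition matrices $T_x$ for drops at given sites commute, so $\pi T_x$ is stationary for their average $T$. Hence $\pi T_x=\pi$: dropping grains at any prescribed site preserves $\pi$ (see also Ref.~\cite{Campailla2026}).

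\subsection{Evaluation}\label{sec:eval}

\noindent\textbf{AUC}: A predictor is a real function $f(h)$. Its AUC for a label $Y\in\{0,1\}$ is the probability that a positive outscores an independent negative, with ties counted as one half. Let a tilde mark an independent copy, and let $P=\av{Y}$. Exchanging the copies gives
\begin{equation}\label{eq:auc}
P(1-P)\left[\AUC(f)-\tfrac12\right]=\tfrac12\av{Y(1-\tilde Y)\sgn(f-\tilde f)}=\tfrac14\av{(Y-\tilde Y)\sgn(f-\tilde f)} .
\end{equation}
For $Y=\ind(s>S)$ we may replace $Y$ by $p_S(h)$ on the right, so the readiness itself has the largest AUC.

\noindent\textbf{Conditional AUC}: Reference~\cite{OSF2026} removes density by pooling all positive--negative pairs with equal $k$. By the same exchange, the population value of this statistic is
\begin{equation}\label{eq:auck}
\AUC_{|k}(f)=\frac12+\frac{\av{(p_S-\tilde p_S)\sgn(f-\tilde f);\,k=\tilde k}}{4\av{p_S(1-\tilde p_S);\,k=\tilde k}} .
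\end{equation}

\noindent\textbf{Integrated skill}: Let $s_t$ be the avalanche that follows $h_t$, and let $\AUC_{t,S}(f)$ be the AUC of $f(h_0)$ for the label $\ind(s_t>S)$. With $P_{t,S}=\Pr(s_t>S)$, we accumulate the skill over thresholds and lead times,
\begin{equation}\label{eq:skill}
\Gamma(f)=\sum_{t=0}^\infty\sum_{S=0}^\infty P_{t,S}(1-P_{t,S})\left[\AUC_{t,S}(f)-\tfrac12\right].
\end{equation}
Each task is weighted by its frequency of positive--negative pairs, as in the threshold-averaged AUC of Gneiting and Walz~\cite{Gneiting2022}. For a power law with exponent below 2, the weight at each lead time is dominated by thresholds of the order of the cutoff. We write $\Gamma$ when $h_0$ is drawn from $\pi$, and $\Gamma_k$ when it is drawn from $\pi$ conditioned on $k$.

\subsection{Exit-time load}\label{sec:load}

\noindent Let $W(x)$ be half the mean number of steps that a simple random walk from $x$ needs to leave the lattice. It vanishes outside the lattice and satisfies
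\begin{equation}\label{eq:W}
W(x)=\tfrac12+\tfrac14\sum_{y\sim x}W(y)
\end{equation}
inside, where $y\sim x$ runs over the four neighbors. If $\ell(x)$ is the distance from $x$ to the nearest outside site, then (Appendix~\ref{app:tools})
\begin{equation}\label{eq:Wbounds}
\tfrac12\ell(x)^2\le W(x)\le L\,\ell(x),\qquad |W(x)-W(y)|\le L\quad\text{for } y\sim x .
\end{equation}
The \emph{exit-time load} is
\begin{equation}\label{eq:Phi}
\Phi(h)=\sum_xW(x)h(x).
\end{equation}
By Eq.~(\ref{eq:W}), each toppling lowers $\Phi$ by one on average, whatever has happened before. During an avalanche the sum of $\Phi$ and the toppling count is thus a martingale with bounded increments. Optional stopping gives
\begin{equation}\label{eq:balance}
\av{s\mid h}_x=W(x)+\Phi(h)-(T_x\Phi)(h).
\end{equation}
Averaging over $\pi$ recovers the known formula $\av{s}_x=W(x)$~\cite{Dhar1990,Shilo2003}, and $\av{s}$ equals the lattice average $\overline W\le L^2$. Linear functionals of this type have also been used in the control of avalanche sizes in the deterministic sandpile~\cite{deJongh2026}.

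\subsection{Scaling assumptions}\label{sec:assume}

\noindent Theorems 1 and 3 below hold without assumptions. Theorems 2 and 4 concern $L\to\infty$ and use the following scaling properties. We take $2<D<3$, put $\zeta=D-2$, and fix any range $0<a\le s^*\le b$ with $a<b$. All constants are positive and independent of $L$. The values of $c$ and $C$ may change from line to line.

\noindent\textbf{(A) Sizes}: $P_S\le C(1+S)^{-\zeta/D}$. This is the upper bound contained in the usual scaling form~\cite{Huynh2011}. For $D=11/4$ it corresponds to the size exponent $14/11$ used in Refs.~\cite{Shapoval2022,OSF2026}.

\noindent\textbf{(B) Outflow}: For some $\alpha>0$,
\begin{equation}
\lambda_x(M):=\av{\min(n,M)}_x\le C\left[M/\ell(x)^\zeta\right]^\alpha .
\end{equation}
Since $\av{n}_x=1$, this says that grains dropped at distance $\ell$ from the edge leave mostly in bursts of order $\ell^\zeta$ or more. It holds with $\alpha=1$ if an avalanche travels a distance $\ell$ with probability of order $\ell^{-\zeta}$, as expected from (A) when $s\sim\ell^D$. We use the weaker form because a slower decay, about $L^{-1/2}$, has been reported for the overall fraction of dissipative avalanches~\cite{Dickman2003}.

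\noindent\textbf{(C) Load fluctuations}: The standard deviations of $k$ and $\Phi$ are at most $CL^\zeta$ and $CL^D$, respectively, and no value of $k$ has probability above $CL^{-\zeta}$. These widths correspond to the hyperuniformity exponent of the Manna class~\cite{Wiese2024}.

\noindent\textbf{(D) Density is a regular precursor}: For $aL^D\le S\le bL^D$, the function $m_S(k)$ is nondecreasing. There are also integers $j_0=j_0(L)$ and constants $r,u_0,\gamma_0$ such that $\kappa=(k-j_0)/L^\zeta$ satisfies $\Pr(0\le\kappa\le r/2)\ge u_0$ and
\begin{equation}
L^\zeta m_S(k)-F(\kappa,S/L^D)\to0
\end{equation}
uniformly over these $S$ and $0\le\kappa\le2r$, where $F$ is bounded and $\partial F/\partial\kappa\ge\gamma_0$. This puts in scaling form the finding that extremes become more likely as the load grows~\cite{Shapoval2022}.

\noindent\textbf{(E) No strong aftershocks}: Starting from $\pi$, let $M\le L^\zeta$ drops at $x$ cause $B$ topplings in total, and let one further, uniform drop cause $s'$. Then $\av{Bs'}\le C\av{B}\av{s'}$. Measurements under ordinary driving in other dimensions find successive sizes to be anticorrelated~\cite{Willis2016}, which suggests that even $C=1$ suffices.

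Assumptions (B) and (E) are needed only where $\ell(x)\ge\delta L$, for each fixed $\delta>0$ and all large $L$, with $C$ independent of $\delta$. None of the assumptions compares microstates of equal density.

\section{Results}\label{sec:results}

\noindent We first show that density is incomplete at every size, bound what it misses, and pass to large systems. We then identify the optimal precursor, describe its shape, and compare it with the pair $(q,R_2)$.

\subsection{Baseline: inequivalent microstates at every size}\label{sec:baseline}

\noindent For every $L\ge3$ and $S\ge1$, the readiness is not constant on the states with one grain (Appendix~\ref{app:tools}). Equation~(\ref{eq:auck}) then gives $\AUC_{|k}(p_S)>1/2$. This extends the qualitative finding of Ref.~\cite{OSF2026} to all sizes and thresholds. It relies on very rare states, however, and gives no useful estimate of the effect. For that we need a bound that involves typical states.

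\subsection{Spatial information at a fixed number of grains: an exact bound}\label{sec:bound}

\noindent\textbf{Theorem 1.} \emph{Fix a site $x$, a positive multiple $M$ of 4, and integers $j_0$ and $H\ge M$. For a nondecreasing function $f(k)$, let $\gamma$ be the minimum of $f(i+M/2)-f(i+M/4)$ over $j_0\le i\le j_0+H-M$. Then, for every threshold $S$,}
\begin{equation}\label{eq:main}
H\av{|p_S(h)-f(k)|;\,k<j_0+2H}\ \ge\ \frac{M\gamma}{4}\Big[\Pr(j_0\le k\le j_0+H-M)-2\lambda_x(M)\Big]-\mathcal E_S .
\end{equation}
\emph{The errors $\mathcal E_S\ge0$ do not depend on $f$. With $B$ and $s'$ defined as in (E), they satisfy, for every $S_0\ge1$,}
\begin{equation}\label{eq:errors}
\sum_{S\ge S_0}\mathcal E_S\le MW(x)+\frac{3H}{S_0}\av{Bs'} .
\end{equation}

With $f=m_S$, the left side of Eq.~(\ref{eq:main}) measures how much the readiness varies among states of equal density. The bound can be evaluated from grain counts and avalanche sizes alone.

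\noindent\textbf{Proof.} Draw $h$ from $\pi$ and fix the instruction lists. We add a batch of $M$ grains at $x$ and one grain at a uniform site, in two orders. If the batch comes first, it causes $B$ topplings and leaves a state $h'$, and the single grain then causes $s'$. If the single grain comes first, it causes $s$ topplings and leaves $h^+$, and the batch then causes $B^+$. Both $h'$ and $h^+$ have distribution $\pi$, and the Abelian property gives
\begin{equation}\label{eq:exchange}
s+B^+=B+s' .
\end{equation}
Here $s$ and $s'$ have the same distribution, as do $B$ and $B^+$. Squaring and averaging therefore yields $\av{sB^+}=\av{Bs'}$.

Let $g(j)=\min\{\max(j-j_0,0),H\}$. For any function $\varphi$ of the microstate, define
\begin{equation}
J(\varphi)=\av{[g(k')-g(k)]\,\varphi(h')} .
\end{equation}
We bound $J(p_S)$ from above and $J(f)$ from below.

\emph{Step 1: the readiness.} Write $Y(z)=\ind(z>S)$. Since $h'$ and $h$ have the same distribution, $J(p_S)=\av{g(k)[Y(s)-Y(s')]}$. Compare $Y(s)+Y(B^+)$ and $Y(B)+Y(s')$ with the value of $Y$ at the common sum in Eq.~(\ref{eq:exchange}). This gives
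\begin{equation}
Y(s)-Y(s')\le Y(B)-Y(B^+)+\chi_S,\qquad
\chi_S=\ind\big(\min(s,B^+)>S\big)+\ind\big(\max(B,s')\le S<B+s'\big).
\end{equation}
The pairs $(h,B)$ and $(h^+,B^+)$ have the same distribution, so
\begin{equation}
\av{g(k)[Y(B)-Y(B^+)]}=\av{[g(k^+)-g(k)]\,Y(B^+)}\le\Pr(B>S).
\end{equation}
The last step holds because one drop raises $k$, and hence $g$, by at most one. Since $0\le g\le H$,
\begin{equation}\label{eq:upper}
J(p_S)\le\mathcal E_S:=\Pr(B>S)+H\av{\chi_S}.
\end{equation}
The probabilities $\Pr(B>S)$ sum to at most $\av B=MW(x)$. Summed over $S\ge S_0$, the first indicator in $\chi_S$ gives at most $\min(s,B^+)$, and it vanishes unless both exceed $S_0$. It thus contributes at most $sB^+/S_0$. The second gives at most $\min(B,s')$ and vanishes unless $\max(B,s')>S_0/2$, so it contributes at most $2Bs'/S_0$. This proves Eq.~(\ref{eq:errors}).

\emph{Step 2: a function of density.} Choose $\Psi$ with $\Psi(l)-\Psi(l-1)=f(l)\Delta g(l)$, where $\Delta g(l)=g(l)-g(l-1)$. Stationarity gives $\av{\Psi(k')-\Psi(k)}=0$. Subtracting this from $J(f)$ yields $J(f)=\av{Q(k,k')}$, where
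\begin{equation}
Q(i,j)=\sum_{l=\min(i,j)+1}^{\max(i,j)}|f(j)-f(l)|\,\Delta g(l)\ge0 .
\end{equation}
The absolute value appears because $f$ is nondecreasing. By Markov's inequality, applied to the sum of $\min(n,M)$ over the $M$ drops, the batch loses $M/2$ or more grains with probability at most $2\lambda_x(M)$. Otherwise $k+M/2<k'\le k+M$. If in addition $j_0\le k\le j_0+H-M$, each of the first $M/4$ terms of $Q(k,k')$ is at least $\gamma$. Hence $J(f)$ is at least the first term on the right of Eq.~(\ref{eq:main}).

\emph{Step 3: comparison.} We have $|g(k')-g(k)|\le H$. This difference vanishes when $k'\ge j_0+2H$, because then $k\ge k'-M\ge j_0+H$. The left side of Eq.~(\ref{eq:main}) is therefore at least $J(f)-J(p_S)$. $\square$

\subsection{Large systems: the gain over density persists}\label{sec:large}

\noindent\textbf{Theorem 2.} \emph{Assume (A)--(E). For every $\epsilon>0$ there is a $c>0$ such that, for all large $L$ and all but at most $\epsilon L^D$ of the thresholds $S\in[aL^D,bL^D]$,}
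\begin{equation}\label{eq:limit}
\AUC_{|k}(p_S)\ge\tfrac12+c\qquad\text{and}\qquad \AUC(p_S)\ge\AUC(q)+c .
\end{equation}

The proof is in Appendix~\ref{app:large}. It applies Theorem 1 at a site a distance $\delta L$ from the edge, which can absorb $M\sim\delta^\zeta L^\zeta$ grains with little loss. The first term on the right of Eq.~(\ref{eq:main}) is then of order $\delta^{2\zeta}$. The typical error is of order $MW(x)/L^D$, which is at most of order $\delta^{1+\zeta}$. Because $\zeta<1$, the first term dominates at a small $\delta$ that does not depend on $L$.

The two inequalities concern the same next-avalanche task and the same two statistics as in Ref.~\cite{OSF2026}. Under the scaling assumptions, neither the information at fixed $k$ nor the gain over density is a finite-size effect.

\subsection{A single optimal precursor $\Phi$}\label{sec:optimal}

\noindent\textbf{Theorem 3.} \emph{For every $L\ge3$ and every predictor $f$,}
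\begin{equation}\label{eq:optimal}
\Gamma(f)=\tfrac14\av{(\Phi-\tilde\Phi)\sgn(f-\tilde f)}\ \le\ \tfrac14\av{|\Phi-\tilde\Phi|}=\Gamma(\Phi).
\end{equation}
\emph{Equality holds if and only if $f(h)>f(\tilde h)$ whenever $\Phi(h)>\Phi(\tilde h)$. The same is true of $\Gamma_k$, with both states conditioned on $k$.}

\noindent\textbf{Proof.} Sum Eq.~(\ref{eq:auc}) over thresholds, using $\sum_S\ind(s_t>S)=s_t$. Lead time $t$ then contributes $\frac14\av{(s_t-\tilde s_t)\sgn(f-\tilde f)}$. Equation~(\ref{eq:balance}), averaged over $x$, telescopes along the run:
\begin{equation}\label{eq:poisson}
\sum_{t=0}^{N-1}\left[\av{s_t\mid h_0=h}-\overline W\right]=\Phi(h)-(T^N\Phi)(h)\ \longrightarrow\ \Phi(h)-\av\Phi\qquad(N\to\infty).
\end{equation}
The constants cancel between the two copies, which gives the identity in Eq.~(\ref{eq:optimal}) for any distribution of $h_0$. The inequality holds for each pair of states separately. The condition for equality follows because every pair has positive probability. $\square$

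No function of the microstate, including a network of any size, has a larger integrated skill than $\Phi$. By Eq.~(\ref{eq:poisson}), $\Phi-\av\Phi$ is the expected number of extra topplings that a state will produce over its whole future.

The variable also has positive skill for the very next avalanche. Write $\Phi_t=\Phi(h_t)$. By Eq.~(\ref{eq:balance}), the $t=0$ term of $\Gamma(\Phi)$ is $\frac12\av{(\Phi_0-\Phi_1)\sgn(\Phi_0-\tilde\Phi)}$. Stationarity turns this into
\begin{equation}
\tfrac12\av{|\Phi_1-\tilde\Phi|-(\Phi_1-\tilde\Phi)\sgn(\Phi_0-\tilde\Phi)}>0 .
\end{equation}
The averaged quantity is never negative, and it is positive when $\tilde\Phi=\Phi_0\ne\Phi_1$.

\subsection{Shape of the precursor: the role of the boundaries}\label{sec:shape}

\noindent Let $a_{mn}$ and $\widehat W_{mn}$ be the coefficients of $h$ and $W$ in the orthonormal cosine basis (DCT-II) used in Ref.~\cite{OSF2026}. Then $\Phi=\sum\widehat W_{mn}a_{mn}$. Reflection symmetry makes $\widehat W_{mn}$ vanish unless both indices are even. For large $L$ (Appendix~\ref{app:pattern}),
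\begin{equation}\label{eq:modes}
\Phi\simeq0.0703\,L^2\left[k-0.39\,L\,(a_{20}+a_{02})+\text{higher even modes}\right].
\end{equation}
The first term is density. The next consists of the two modes that Ref.~\cite{OSF2026} selected from data. They carry about 81\% of the spatial variance of $W$. A heavy center makes their amplitudes negative and so raises $\Phi$, which agrees with the direction found in the simulations.

The spatial part comes from the boundary. Consider a periodic lattice on which each ejected grain is lost with probability $\theta\in(0,1)$. The chain is again irreducible and aperiodic, and Eq.~(\ref{eq:balance}) holds with the constant weight $W=1/(2\theta)$. Theorem 3 then applies with $\Phi=k/(2\theta)$. In this model density is optimal, and $\Gamma_k(f)=0$ for every predictor and every $k$. This decides the test proposed in Ref.~\cite{OSF2026} for the integrated skill.

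\subsection{One variable against density and the mode energy}\label{sec:compare}

\noindent The spatial precursor of Ref.~\cite{OSF2026} is $R_2=(a_{20}^2+a_{02}^2)/[L^2q(1-q)]$. For every $L\ge5$ there are two states with equal $q$, $a_{20}$ and $a_{02}$ but different $\Phi$ (Appendix~\ref{app:pattern}). The equality condition of Theorem 3 therefore gives
\begin{equation}\label{eq:strict}
\Gamma(\Phi)>\Gamma\big(f(q,R_2)\big)\qquad\text{for every function } f .
\end{equation}
This covers density alone and the logistic model of Ref.~\cite{OSF2026} with any coefficients. The advantage over density remains a finite fraction of the total skill in large systems.

\noindent\textbf{Theorem 4.} \emph{Assume (A)--(C). There is a $c>0$ such that, for all large $L$ and every function $f$ of density,}
\begin{equation}\label{eq:share}
\sum_j\Pr(k=j)\,\Gamma_j(\Phi)\ge cL^D,\qquad \Gamma(f)\le(1-c)\,\Gamma(\Phi).
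\end{equation}

The proof is in Appendix~\ref{app:twins}. By Eqs.~(\ref{eq:optimal}) and (\ref{eq:poisson}), the first bound has a direct meaning. Two stationary states with the same number of grains differ in their expected future activity, on average, by an amount of the order of an extreme avalanche.

\section{Discussion and conclusions}\label{sec:discussion}

\noindent The incompleteness of density, previously observed at three system sizes~\cite{OSF2026}, can be derived from the Abelian property and the position of the sinks. Theorem 1 bounds it at any size. Under finite-size scaling with $D<3$, the bound shows that density cannot be both a regular precursor and a sufficient one. A load placed near the edge changes the density by more than its effect on later avalanches allows.

Theorem 3 gives the boundary hypothesis of Ref.~\cite{OSF2026} an exact form. The weight $W$ is, up to normalization, the Green's function summed over the lattice, whose role in the mean avalanche size has long been known~\cite{Dhar1990,Shilo2003}. What is added here is that ranking states by the corresponding load is optimal, both overall and at fixed density. Density and the center--boundary contrast are the first two terms of this one variable, which has no fitted parameter.

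The results have limits. Assumptions (A)--(E) are not proved, and to our knowledge (B)--(E) have not been tested in exactly the form used here. Rigorous exponents are lacking even for the related activated random walk in one dimension~\cite{Johnson2026}. The constants in Theorems 2 and 4 are small and do not estimate the limiting AUC. The exceptional thresholds in Theorem 2 may depend on $L$, so the theorem covers most of any interval around $s^*=0.353$ without singling out that value. Finally, $\Phi$ is optimal for the skill accumulated over thresholds and lead times. Whether it also outperforms $(q,R_2)$ at a single threshold and zero lead time is not decided here.

\section*{Data availability}
\noindent This work is analytical, and no data were generated.

\appendix

\section{Elementary bounds: exit times, single grains and coincidences}\label{app:tools}

\noindent\textbf{Exit times.} The squared displacement of a random walk minus its number of steps is a martingale, and the displacement at exit is at least $\ell(x)$. Hence $2W(x)\ge\ell(x)^2$. The walk leaves the square no later than the strip $0\le x_i\le L-1$, whose mean exit time is $2(x_i+1)(L-x_i)$. Hence $W(x)\le L\ell(x)$.

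For a unit lattice vector $e$, the difference $W(x+e)-W(x)$ is harmonic wherever both sites are inside. On the boundary of that region one of the two terms is zero and the other is at most $L$. The maximum principle completes Eq.~(\ref{eq:Wbounds}).

\textbf{Single grains.} Let $h$ consist of one grain at $z$. An avalanche exceeds $S$ exactly when the drop hits $z$ and the two grains stay together inside the lattice for $S$ topplings. Thus $p_S(h)=L^{-2}16^{-S}(\mathsf A^S\ind)(z)$, where $\mathsf A$ is the adjacency matrix. Its eigenvalues of largest modulus are $\pm\mu$, with eigenvectors
\[
v(z)=\sin\frac{\pi(z_1+1)}{L+1}\,\sin\frac{\pi(z_2+1)}{L+1}\qquad\text{and}\qquad(-1)^{z_1+z_2}v(z).
\]
Suppose that $\mathsf A^S\ind$ is constant for some $S\ge1$. The scalar product with $v$ shows that the constant is $\mu^S$, so $\ind$ is a combination of these two eigenvectors. That requires $v(0,0)=v(1,1)$, which is false for $L\ge3$.

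\textbf{Coincidences.} Let an event $G$ and a variable $X$ satisfy $\Pr(G)\ge u$ and $\av{(X-X_0)^2;G}\le\sigma^2$ for some number $X_0$. For an independent copy and any $\omega>0$,
\begin{equation}\label{eq:coin}
\Pr\big(G,\tilde G,|X-\tilde X|<\omega\big)\ge\frac{u^2}{4\left(1+2\sqrt{2/u}\;\sigma/\omega\right)} .
\end{equation}
Indeed, by Chebyshev's inequality the part of $G$ with $|X-X_0|\le\sigma\sqrt{2/u}$ has probability at least $u/2$. This range is covered by at most $1+2\sqrt{2/u}\,\sigma/\omega$ half-open intervals of length $\omega$. The Cauchy--Schwarz inequality then bounds from below the probability that both copies fall in the same interval.

\section{Large systems: proof of Theorem 2}\label{app:large}

\noindent\textbf{Choice of parameters.} Fix $\eta_0$ so small that (B) gives $\lambda_x(M)\le u_0/4$ whenever $M\le2\eta_0\ell(x)^\zeta$. Take $\delta<1/4$ small enough that $\eta:=\eta_0\delta^\zeta<\min(r/2,1)$. Choose $x$ with $\ell(x)=\lceil\delta L\rceil$, and set
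\[
M=4\lceil\eta L^\zeta/4\rceil,\qquad H=\lfloor rL^\zeta\rfloor,\qquad S_0=\lceil aL^D\rceil .
\]
Apply Theorem 1 with $f=m_S$ and with $j_0$ from (D). For large $L$, assumption (D) gives $\gamma\ge\gamma_0\eta L^{-\zeta}/8$, and the square bracket in Eq.~(\ref{eq:main}) is at least $u_0/2$. The first term on the right is thus at least $2c_1\eta^2$, where $c_1=\gamma_0u_0/128$.

By (E) and Eqs.~(\ref{eq:Wbounds}) and (\ref{eq:errors}),
\begin{equation}
\sum_{S\ge S_0}\mathcal E_S\le MW(x)\left(1+3CH\overline W/S_0\right)\le C_1\eta\,\delta\,L^D ,
\end{equation}
with $C_1$ independent of $\delta$. The number of thresholds $S\ge S_0$ with $\mathcal E_S>c_1\eta^2$ is therefore at most $C_1\delta^{1-\zeta}L^D/(c_1\eta_0)$. Since $\zeta<1$, we can fix $\delta$ so that this is below $\epsilon L^D$. From now on $S$ is any other threshold in $[aL^D,bL^D]$.

\textbf{Spread of the readiness.} Put $d(k)=\av{|p_S-m_S(k)|\mid k}$. Equation~(\ref{eq:main}) gives
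\begin{equation}
\av{d(k);\,k<j_0+2H}\ge6\omega,\qquad\omega:=\frac{c_1\eta^2}{6r}\,L^{-\zeta}.
\end{equation}
On this range of $k$, (D) implies $d(k)\le2m_S(k)\le CL^{-\zeta}$. The event
\[
G=\{k<j_0+2H,\ d(k)\ge3\omega\}
\]
therefore has probability at least $3\omega L^\zeta/C$, which does not depend on $L$.

\textbf{Conditional AUC.} Apply Eq.~(\ref{eq:coin}) to $X=k$ with intervals of length one. By (C), $\Pr(G,\tilde G,k=\tilde k)\ge cL^{-\zeta}$. Given $k=\tilde k$, Jensen's inequality bounds the mean of $|p_S-\tilde p_S|$ from below by $d(k)$. The numerator in Eq.~(\ref{eq:auck}) with $f=p_S$ is thus at least $cL^{-2\zeta}$. The denominator is at most $4P_S\max_j\Pr(k=j)\le CL^{-2\zeta}$, by (A) and (C). This proves the first inequality in Eq.~(\ref{eq:limit}).

\textbf{Gain over density.} Write $m=m_S(k)$. Equation~(\ref{eq:auc}) gives
\begin{equation}\label{eq:gain}
4P_S(1-P_S)\left[\AUC(p_S)-\AUC(q)\right]\ge\av{|p_S-\tilde p_S|-|m-\tilde m|}.
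\end{equation}
Given $k$ and $\tilde k$, the mean of $|p_S-\tilde p_S|$ is at least that of $|p_S-\tilde m|$. The latter is at least $\max\{|m-\tilde m|,\ d(k)-|m-\tilde m|\}$. Every pair $(k,\tilde k)$ thus makes a nonnegative contribution to Eq.~(\ref{eq:gain}), and this contribution is at least $\omega$ when $G$ holds and $|m-\tilde m|<\omega$. Since $m\le CL^{-\zeta}$ on $G$, Eq.~(\ref{eq:coin}) with $X=m$ bounds the probability of that case from below by a constant. The right side of Eq.~(\ref{eq:gain}) is therefore at least $cL^{-\zeta}$, while $P_S\le CL^{-\zeta}$. $\square$

\section{Spatial pattern: cosine content of the weight}\label{app:pattern}

\noindent\textbf{Coefficients.} As $L\to\infty$, $W(x)/(2L^2)$ approaches $\psi(x/L)$, where $-\nabla^2\psi=1$ on the unit square and $\psi=0$ on its boundary. With all sums over odd positive integers,
\begin{equation}
\psi(z)=\frac{16}{\pi^4}\sum_{i,j}\frac{\sin(i\pi z_1)\sin(j\pi z_2)}{ij\,(i^2+j^2)} .
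\end{equation}
Define $b_i=\sum_j[j^2(i^2+j^2)]^{-1}=i^{-2}\left[\pi^2/8-\frac{\pi}{4i}\tanh(\pi i/2)\right]$. Termwise integration gives
\begin{align}
I_0&=\int\psi=\frac{64}{\pi^6}\sum_i\frac{b_i}{i^2}\approx0.035144,\qquad
I_1=\int\psi\cos(2\pi z_1)=\frac{64}{\pi^6}\sum_i\frac{b_i}{i^2-4}\approx-0.009758,\\
I_2&=\int\psi^2=\frac{64}{\pi^8}\sum_{i,j}\frac{1}{i^2j^2(i^2+j^2)^2}\approx0.0017025 .
\end{align}
The $(2,0)$ basis function is $(\sqrt2/L)\cos[2\pi(x_1+\frac12)/L]$. Hence $\overline W\simeq2I_0L^2$ and $\widehat W_{20}=\widehat W_{02}\simeq2\sqrt2\,I_1L^3$, which is Eq.~(\ref{eq:modes}). By Parseval's theorem, the share of these two modes in the variance of $W$ tends to $4I_1^2/(I_2-I_0^2)\approx0.81$.

\textbf{States that $(q,R_2)$ cannot separate.} Place two grains on one diagonal of a lattice rectangle, or on the other. The two states have the same row and column sums, and hence the same $q$, $a_{20}$ and $a_{02}$. Suppose they had the same $\Phi$ for every rectangle. Then $W$, being symmetric, would have the form $\rho(x_1)+\rho(x_2)$ on the lattice.

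Equation~(\ref{eq:W}) at $(j,j)$ would give $2\rho(j)-\rho(j-1)-\rho(j+1)=1$ for $1\le j\le L-2$. At $(0,j)$ it would then give $2\rho(0)-\rho(1)+\rho(j)=1$, so $\rho$ would be constant on this range. For $L\ge5$ this contradicts the first relation at $j=2$, which proves Eq.~(\ref{eq:strict}).

\section{Exit-time load at fixed density: proof of Theorem 4}\label{app:twins}

\noindent We build two states with equal $k$ and very different $\Phi$ by driving one stationary state at two different sites. Runs of drops without a large avalanche were used in a related way in Ref.~\cite{Johnson2026} to bound avalanche tails in one dimension.

\textbf{Two quiet runs.} Set $M=4\lceil\eta L^\zeta/4\rceil$ and $A=\lfloor ML^2/1536\rfloor$, with a small $\eta$ fixed below. The regions $\ell\ge L/4$ and $L/512\le\ell\le L/256$ each contain a fixed fraction of the sites. We can therefore pick $x$ in the first and $y$ in the second such that, by (A),
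\[
\av{\min(s,A)}_z\le C\av{\min(s,A)}\le CA^{1-\zeta/D}\qquad(z=x,y).
\]
Equation~(\ref{eq:Wbounds}) gives $W(x)\ge L^2/32$ and $W(y)\le L^2/256$.

From a common state $h_0$ drawn from $\pi$, make one run of $M$ drops at $x$ and another of $M$ drops at $y$. Each toppling changes $\Phi$ by $-1$ plus a noise term with conditional mean zero. By Eq.~(\ref{eq:Wbounds}), its variance is at most $2L^2$. A run is called quiet unless one of the following occurs.
\begin{enumerate}
\item It loses at least $M/2$ grains. This has probability at most $2\lambda_z(M)\le C\eta^\alpha$, by (B).
\item It contains at least $A$ topplings. This has probability at most $M\av{\min(s,A)}_z/A\le C\eta^{2/D}$.
\item The accumulated noise exceeds $A$ in absolute value during the first $A$ topplings. By Doob's inequality this has probability at most $2L^2/A$, which tends to zero.
\end{enumerate}
Fix $\eta$ so that the event $G$ that both runs are quiet has probability at least $1/2$ for large $L$.

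\textbf{Matching the number of grains.} Draw $i$ uniformly and independently from $\{M/4+1,\dots,M/2\}$. Since $k$ rises by at most one per drop, on $G$ both runs visit the value $k_0+i$. Let $h'$ and $h''$ be their states at the first such visit. The run at $x$ has then received at least $M/4$ grains, and the run at $y$ at most $M$. Hence, on $G$,
\begin{equation}\label{eq:twin}
k'=k'',\qquad\Phi'-\Phi''\ge\left(\frac{ML^2}{128}-2A\right)-\left(\frac{ML^2}{256}+A\right)\ge3A .
\end{equation}
Different values of $i$ are reached at different times, and the state at each fixed time has distribution $\pi$. For every $\varphi\ge0$ we therefore have
\begin{equation}\label{eq:dom}
\av{\varphi(h');G}\le\frac4M\sum_{t=1}^M\av{\varphi(h_t)}=4\av\varphi ,
\end{equation}
and likewise for $h''$.

\textbf{Skill at fixed density.} Take $\varphi=|\Phi-\av{\Phi\mid k}|$. On $G$, Eq.~(\ref{eq:twin}) gives $\varphi(h')+\varphi(h'')\ge3A$, so Eq.~(\ref{eq:dom}) implies $\av\varphi\ge3A/16$. By Theorem 3 and Jensen's inequality, the mean of $\Gamma_k(\Phi)$ is at least $\av\varphi/4\ge3A/64$. Since $A\ge cL^D$, this is the first bound in Eq.~(\ref{eq:share}).

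\textbf{Advantage over density.} Let $f$ be a function of $k$, and put
\[
U(h,\tilde h)=\max(\Phi-\tilde\Phi,0)\,\big[1-\sgn(f-\tilde f)\big]\ge0 .
\]
Theorem 3 and the symmetry between the copies give $\Gamma(\Phi)-\Gamma(f)=\av U/2$. Take two independent copies of the construction above. Suppose that $G$ and $\tilde G$ both hold and that $|\Phi''-\tilde\Phi''|<A$. Then $\Phi'-\tilde\Phi''$ and $\tilde\Phi'-\Phi''$ both exceed $2A$. The square brackets in $U(h',\tilde h'')$ and $U(\tilde h',h'')$ add up to 2, because $f$ takes the same value on $h'$ and $h''$, and likewise in the copy. The sum of these two terms is thus at least $4A$. Applying Eq.~(\ref{eq:dom}) to each copy gives
\begin{equation}
32\av U\ge4A\Pr\big(G,\tilde G,|\Phi''-\tilde\Phi''|<A\big).
\end{equation}
By Eq.~(\ref{eq:dom}) and (C), $\av{(\Phi''-\av\Phi)^2;G}\le CL^{2D}$. Equation~(\ref{eq:coin}) then bounds the last probability from below by a constant, so $\Gamma(\Phi)-\Gamma(f)\ge cL^D$. Finally, (C) and Eq.~(\ref{eq:optimal}) give $\Gamma(\Phi)\le CL^D$, and the second bound follows. $\square$

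\begin{thebibliography}{99}
\bibitem{BTW1987} P. Bak, C. Tang, K. Wiesenfeld, Phys. Rev. Lett. 59 (1987) 381.
\bibitem{Pruessner2012} G. Pruessner, \emph{Self-Organised Criticality}, Cambridge University Press, 2012.
\bibitem{Garber2009} A. Garber, S. Hallerberg, H. Kantz, Predicting extreme avalanches in self-organized critical sandpiles, Phys. Rev. E 80 (2009) 026124.
\bibitem{Shah2025} D. Shah, Prediction of large events in directed sandpiles, arXiv:2508.01182.
\bibitem{Dhar1999} D. Dhar, The Abelian sandpile and related models, Physica A 263 (1999) 4.
\bibitem{Manna1991} S. S. Manna, J. Phys. A 24 (1991) L363.
\bibitem{Shapoval2022} A. Shapoval, D. Savostianova, M. Shnirman, Universal predictability of large avalanches in the Manna sandpile model, Chaos 32 (2022) 083130.
\bibitem{OSF2026} K. P. Orzechowski, J. Sienkiewicz, P. Fronczak, Beyond global density in a stochastic sandpile: the role of spatial signatures in the predictability of extremes, arXiv:2611.19014.
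\bibitem{Dhar1990} D. Dhar, Phys. Rev. Lett. 64 (1990) 1613.
\bibitem{Shilo2003} Y. Shilo, O. Biham, Sandpile models and random walkers on finite lattices, arXiv:cond-mat/0303495.
\bibitem{Campailla2026} C. Campailla, N. Forien, Stochastic Sandpile Model: exact sampling and complete graph, arXiv:2507.01572.
\bibitem{Rolla2012} L. T. Rolla, V. Sidoravicius, Invent. Math. 188 (2012) 127.
\bibitem{Gneiting2022} T. Gneiting, E.-M. Walz, Mach. Learn. 111 (2022) 2769.
\bibitem{deJongh2026} M. C. de Jongh, A. A. J\'arai, R. J. Boucherie, M. N. M. van Lieshout, Controlling avalanche sizes in the Abelian sandpile model, arXiv:2611.15549.
\bibitem{Huynh2011} H. N. Huynh, G. Pruessner, L. Y. Chew, Abelian Manna model on various lattices in one and two dimensions, arXiv:1106.0406.
\bibitem{Dickman2003} R. Dickman, J. M. M. Campelo, Avalanche exponents and corrections to scaling for a stochastic sandpile, arXiv:cond-mat/0301054.
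\bibitem{Wiese2024} K. J. Wiese, Hyperuniformity in the Manna model, conserved directed percolation and depinning, arXiv:2401.09123.
\bibitem{Willis2016} G. Willis, G. Pruessner, Spatio-temporal correlations in the Manna model in one, three and five dimensions, arXiv:1608.00964.
\bibitem{Johnson2026} T. Johnson, M. Junge, J. Meisel, Stationary activated random walk: regularity, heavy tails, and remixing, arXiv:2609.31843.
\end{thebibliography}

\end{document}
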